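# A short proof that emptiness is decidable for top view weak pebble automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan proved that emptiness is decidable for top view weak pebble automata on data words. His proof normalizes and determinizes the automaton, translates it into an alternating one-register automaton, and invokes the decidability theorem of Demri and Lazić. We give a direct proof with two short lemmas, using only the lemmas of Dickson and König. It handles alternation and unboundedly many pebbles at once, so it includes the one-register case instead of relying on it. We also give short proofs of Tan's simulation, determinization and temporal logic theorems.

## 1. Introduction

A data word carries at each position a label from a finite alphabet and a value from an infinite set. A one-way weak pebble automaton [10] keeps a stack of pebbles on the word. Only the top pebble moves, it moves only to the right, and a new pebble starts at the position of the current top pebble. The automaton is *top view* if it compares only the values under the two topmost pebbles. Without this restriction, emptiness is undecidable with three pebbles [12].

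The main theorem of Tan [12] is that emptiness is decidable for top view weak automata with $k$ pebbles, whether deterministic, nondeterministic or alternating. He also sketches an extension to unboundedly many pebbles. We prove the following statement, which covers all these cases.

**Theorem.** *Emptiness is decidable for alternating top view weak pebble automata, with a bounded or unbounded number of pebbles. If such an automaton accepts some word, then it accepts one of length less than $N(|Q|)$, where $N$ is a computable function and $Q$ is the set of states.*

In the bounded case, the number of the current pebble is counted as part of the state.

### Previous proofs

Tan's proof has three stages.

1. Normalize the automaton and remove alternation and nondeterminism.
2. Simulate the result by a one-way alternating automaton with one register.
3. Apply the theorem of Demri and Lazić [4] that emptiness is decidable for such register automata.

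Demri and Lazić prove their theorem by a further reduction, to counter automata with incrementing errors. Stage 3 has since been simplified. Figueira [6] replaced the counter automata by the theory of well-structured transition systems, and Genkin, Kaminski and Peterfreund [8] gave another self-contained proof. The simplest previous route I know of is Tan's reduction followed by one of these proofs.

### What is new

The contribution is a proof that replaces all three stages. Relative to a suffix of the input, we give each data value one of finitely many *types*.

- Lemma 1 says how types change when one letter is prepended to the suffix.
- Lemma 2 deduces that an accepted word can be shortened whenever the type counts at one position are dominated by those at a later position.

There is no normal form, determinization, intermediate machine or theory of well-structured systems. Pebbles and alternation are dealt with once, in Lemma 1. From then on the argument concerns a single function on a finite set, and shortening a word is an induction on an equality.

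The whole proof is Section 3. Section 4, which is not needed for the Theorem, recovers stages 1 and 2 and Tan's theorem on freeze LTL. His lower bounds and hierarchy results are not revisited.

### Credit for the ingredients

Summarizing part of the input by a finite table goes back to Shepherdson [11]. Summaries of the form "start state, set of return states" are standard for alternating pushdown systems [1, 13]. Lemma 1 is an analogue of the fact that an alternating finite automaton can be evaluated deterministically from right to left [2].

Counting data values by a finite profile and applying a well-quasi-order is the standard method for one-register automata; see [4, 6, 8, 9]. Danieli [3] counts such profiles backwards along accepting runs to prove a pumping lemma. Bounding controlled bad sequences by König's lemma is also standard; see [7].

## 2. Automata and types

Let $\Sigma$ be a finite set of labels and $D$ an infinite set of data values. The *tape* of a word $w\in(\Sigma\times D)^*$ is $\triangleleft w\triangleright$. Each end marker serves as its own label and its own value. One further value, $\bot$, occurs on no tape. Thus a *value* is an element of $D\cup\{\triangleleft,\triangleright,\bot\}$. A *suffix* always means a suffix of a tape. We write $[a=d]$ for the bit that is $1$ exactly when $a=d$.

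An *automaton* has a finite set $Q$ of states, an initial state $q_0$, and transitions

$$(p,\sigma,b)\to(q,\mathit{act}),\qquad \mathit{act}\in\{\mathsf{stay},\mathsf{right},\mathsf{place},\mathsf{lift}\}.$$

Here $p,q$ are states, $\sigma$ is a label or a marker, and $b$ is a bit. Each state is final, universal or existential. No transition moves right from $\triangleright$.

A *configuration* consists of a state and a stack of pebbles, each on a position. The top pebble is the *head*. The *reference value* of a pebble is the value at the position of the pebble just below it in the stack. The reference value of the bottom pebble is a parameter, normally $\bot$.

The transition above applies when the state is $p$, the head reads a letter $(\sigma,a)$, and $b=[a=d]$, where $d$ is the head's reference value. The state becomes $q$, and the action is performed:

- $\mathsf{stay}$ does nothing;
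- $\mathsf{right}$ advances the head by one position;
- $\mathsf{place}$ pushes a new pebble at the head's position;
- $\mathsf{lift}$ pops the head.

Let $v$ be a nonempty suffix, $d$ a value, $p\in Q$ and $S\subseteq Q$. A *$(p,S)$-run on $(v,d)$* is a finite tree of configurations on $v$, with $d$ as the reference value of the bottom pebble, that satisfies the following conditions.

- The root has state $p$ and one pebble, on the first position of $v$.
- A node with empty stack is a leaf, and its state is in $S$.
- Any other node has no children if its state is final, one child for each applicable transition if its state is universal, and one child, for some applicable transition, if its state is existential.

So a run shows that from $p$ the automaton can force either acceptance or a lifting of the initial pebble into a state of $S$. The **type** of $d$ with respect to $v$ is

$$\tau(v,d)=\{(p,S):\text{there is a $(p,S)$-run on $(v,d)$}\}.$$

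For the empty suffix put $\tau(\varepsilon,d)=\emptyset$. Types belong to the finite set $T$ of all subsets of $Q\times 2^Q$. In this notation, the usual definition of alternating acceptance reads

$$w\text{ is accepted}\iff(q_0,\emptyset)\in\tau(\triangleleft w\triangleright,\bot).$$

**Relation to Tan's models.** This is the unbounded model of [12], with alternation and $\mathsf{stay}$ allowed. It contains the $k$-pebble model, in which pebbles are numbered $k,k-1,\dots,1$ from the bottom. To see this, record the number of the head in the state. Then delete the transitions that cannot be executed: placing when pebble $1$ is the head, lifting pebble $k$, and moving right from $\triangleright$.

## 3. Proof of the Theorem

**Lemma 1 (prepending a letter).** *From the automaton one can compute a function $f$ such that, for every suffix $z=(\sigma,a)v$ and every value $d$,*

$$\tau(z,d)=f\big(\sigma,\,[a=d],\,\tau(v,a),\,\tau(v,d)\big).\tag{1}$$

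*Proof.* Let $(Y_e)_{e\in\{a,d\}}$ be the least family of subsets of $Q\times2^Q$ closed under the following rule.

> **(R)** Put $(p,S)$ in $Y_e$ if $p$ is final, or if some transition $(p,\sigma,[a=e])\to(q,\mathit{act})$ (every such transition, when $p$ is universal) satisfies the condition for its action:
>
> - $\mathsf{lift}$: $q\in S$;
> - $\mathsf{stay}$: $(q,S)\in Y_e$;
> - $\mathsf{right}$: $(q,S)\in\tau(v,e)$;
> - $\mathsf{place}$: for some $R\subseteq Q$, we have $(q,R)\in Y_a$ and $(r,S)\in Y_e$ for all $r\in R$.

The rule is monotone, so the family is found by finitely many iterations from the empty sets. This computation uses only the four arguments of $f$ in (1). It remains to show that $Y_e=\tau(z,e)$.

Take a $(p,S)$-run on $(z,e)$, and consider the subtree reached from its root by a transition with target $(q,\mathit{act})$.

- After $\mathsf{lift}$, it is a leaf with $q\in S$.
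- After $\mathsf{stay}$, it is a $(q,S)$-run on $(z,e)$.
- After $\mathsf{right}$, no pebble is on the first position or can return there, so it is a $(q,S)$-run on $(v,e)$.
- After $\mathsf{place}$, cut each branch at the node, if any, where the new pebble has just been lifted. Let $R$ be the set of states at these nodes. Up to the cuts, the old pebble does nothing except supply the reference value $a$. Erasing it from this part of the tree gives a $(q,R)$-run on $(z,a)$. The subtree at a cut with state $r$ is an $(r,S)$-run on $(z,e)$.

All these pieces have smaller height than the original run. Induction on height, for both values of $e$ together, gives $\tau(z,e)\subseteq Y_e$.

Conversely, pieces of these kinds can be attached to a root to form a run. For $\mathsf{place}$, restore the old pebble throughout the $(q,R)$-run, and graft an $(r,S)$-run onto each leaf that had empty stack and state $r$. Hence the sets $\tau(z,e)$ are closed under (R), and $Y_e\subseteq\tau(z,e)$. ∎

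Now consider a word of length $n$, with tape $(\sigma_0,a_0)\cdots(\sigma_{n+1},a_{n+1})$. Let $v_i$ be the suffix strictly after position $i$, so that $v_{-1}$ is the whole tape. For $0\le i\le n$, put $D_i=\{a_1,\dots,a_i\}$, and define $t_i\in T$ and $c_i\in\mathbb N^T$ by

$$t_i=\tau(v_i,\bot),\qquad c_i(t)=\big|\{d\in D_i:\tau(v_i,d)=t\}\big|.$$

Thus $c_i$ counts the values of the *prefix* according to their types with respect to the *suffix*. Its entries sum to at most $i$. Also $\tau(v_i,\triangleleft)=t_i$, because neither $\triangleleft$ nor $\bot$ occurs in $v_i$.

**Lemma 2 (shortening).** *Suppose the word is accepted, and that $t_i=t_j$ and $c_i\le c_j$ coordinatewise for some $0\le i<j\le n$. Then a shorter word is accepted.*

*Proof.* Since $c_i\le c_j$, there is an injection $\pi:D_i\to D_j$ with $\tau(v_j,\pi d)=\tau(v_i,d)$ for all $d\in D_i$. Extend $\pi$ to $E=D_i\cup\{\triangleleft,\bot\}$ by fixing $\triangleleft$ and $\bot$. Since $t_i=t_j$, the same equation holds on $E$.

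Delete positions $i+1,\dots,j$ and rename the remaining prefix by $\pi$. That is, define

$$v'_i=v_j,\qquad v'_{h-1}=(\sigma_h,\pi a_h)\,v'_h\quad(h=i,\dots,0).$$

We claim that, for $h=i,\dots,-1$,

$$\tau(v'_h,\pi d)=\tau(v_h,d)\qquad\text{for all }d\in E.$$

This holds for $h=i$ by the choice of $\pi$. Suppose it holds for some $h\ge0$. Since $a_h\in E$ and $\pi$ is injective, (1) gives

$$
\begin{aligned}
\tau(v'_{h-1},\pi d)
&=f\big(\sigma_h,[\pi a_h=\pi d],\tau(v'_h,\pi a_h),\tau(v'_h,\pi d)\big)\\
&=f\big(\sigma_h,[a_h=d],\tau(v_h,a_h),\tau(v_h,d)\big)
=\tau(v_{h-1},d).
\end{aligned}
$$

This proves the claim. Taking $h=-1$ and $d=\bot$ shows that the shorter tape $v'_{-1}$ is accepted. ∎

*Proof of the Theorem.* Call a sequence $(t_0,c_0),(t_1,c_1),\dots$ in $T\times\mathbb N^T$ *bad* if the entries of each $c_i$ sum to at most $i$, and there are no $i<j$ with $t_i=t_j$ and $c_i\le c_j$.

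No infinite sequence is bad. Indeed, pass to an infinite subsequence with constant $t_i$, and then, one coordinate at a time, to an infinite subsequence on which $c_i$ is nondecreasing. (This is Dickson's lemma [5].)

The finite bad sequences, ordered by extension, therefore form a finitely branching tree with no infinite branch. By König's lemma the tree is finite. Exhaustive search of the tree thus computes the largest number $N$ of terms in a bad sequence. This number depends only on $|Q|$.

By Lemma 2, a shortest accepted word, of length $n$, gives a bad sequence with $n+1$ terms. Hence $n<N$.

The automaton tests values only for equality, so acceptance is invariant under injective renaming of data. It therefore suffices to test the finitely many words of length less than $N$ with data in a fixed $N$-element set $D'\subseteq D$. Each test is done by applying (1) from right to left to the values in $D'\cup\{\triangleleft,\triangleright,\bot\}$. ∎

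**Remarks.**

1. The top view restriction is what makes the $\mathsf{place}$ case of Lemma 1 work: the new pebble sees $a$ but not $e$. This is why types belong to single values rather than tuples.
2. An automaton that never lifts a pebble is a one-way alternating automaton with one initially empty register. The register is the head's reference value, and $\mathsf{place}$ stores the current value. So the proof includes the one-register case.
3. The function $N$ cannot be primitive recursive. Otherwise the algorithm would be primitive recursive too, contrary to Tan's lower bound for two pebbles [12].

## 4. Simulation, determinization and freeze LTL

The three propositions below are due to Tan [12]. The first proof is his "guess, split, verify" construction, applied to types.

**Proposition 3.** *Every automaton of Section 2 can be effectively translated into an equivalent one-way alternating automaton with one register.*

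*Proof.* Apart from auxiliary states, use one state for each $t\in T$. In state $t$, at the start of a suffix $z=(\sigma,a)v$ and with $d$ in the register, proceed as follows.

- If $\sigma=\triangleright$, accept exactly when $t=f(\sigma,[a=d],\emptyset,\emptyset)$.
- Otherwise, guess $s,t'\in T$ with $t=f(\sigma,[a=d],s,t')$ and split universally. One branch stores $a$ and moves right in state $s$. The other keeps $d$ and moves right in state $t'$.

By (1) and induction on $|z|$, this accepts exactly when $\tau(z,d)=t$. Start with $\bot$ in the register and guess a type $t$ containing $(q_0,\emptyset)$.

The store at $\triangleleft$ can be skipped, since $\tau(v,\triangleleft)=\tau(v,\bot)$ there. The bit $[a=d]$ is then $0$ at both markers, so markers need never be stored or compared. ∎

The other two propositions share one construction.

**Lemma 4.** *Let $M$ be a finite set containing $\emptyset$, and let $k\ge1$. Suppose $\theta_\ell(v,d)\in M$ is defined for $0\le\ell\le k$, all suffixes $v$ and all values $d$, and equals $\emptyset$ when $\ell=0$ or $v=\varepsilon$. Suppose we are given functions $g_1,\dots,g_k$ such that, for $z=(\sigma,a)v$,*

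$$\theta_\ell(z,d)=g_\ell\big(\sigma,\,[a=d],\,\theta_{\ell-1}(z,a),\,\theta_\ell(v,d)\big).\tag{2}$$

*Then one can construct a deterministic top view weak $k$-pebble automaton that computes $\theta_k(\triangleleft w\triangleright,\bot)$ in its state.*

*Proof.* By induction on $\ell\ge1$ we define a procedure $P_\ell$. When started with pebble $\ell$ at the beginning of a suffix $u$, with reference value $d$, it computes $\theta_\ell(u,d)$ using pebbles $\ell,\dots,1$.

The procedure sweeps pebble $\ell$ to the right. It keeps in its state a map $G:M\to M$, initially the identity, such that

$$\theta_\ell(u,d)=G\big(\theta_\ell(z,d)\big),$$

where $z$ is the unprocessed suffix.

At the first letter $(\sigma,a)$ of $z$, it obtains $s=\theta_{\ell-1}(z,a)$ by placing a pebble, calling $P_{\ell-1}$ and lifting that pebble. If $\ell=1$, it simply takes $s=\emptyset$. It then replaces $G$ by the map

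$$x\mapsto G\big(g_\ell(\sigma,[a=d],s,x)\big).$$

By (2), this preserves the invariant. Once $\triangleright$ has been processed, the answer is $G(\emptyset)$. At most $k$ maps are stored at any time, so finitely many states suffice. ∎

**Proposition 5.** *Every alternating top view weak $k$-pebble automaton can be effectively translated into an equivalent deterministic one with $k$ pebbles.*

*Proof.* Let $Q_\ell$ be the set of states in which pebble $\ell$ is the head, with $Q_0=\emptyset$. Put

$$\theta_\ell(v,d)=\tau(v,d)\cap(Q_\ell\times2^Q).$$

Apply the decomposition in the proof of Lemma 1 to a run on $(z,d)$ that starts in $Q_\ell$. The actions $\mathsf{stay}$ and $\mathsf{right}$ lead to $Q_\ell$. The action $\mathsf{place}$ leads to $Q_{\ell-1}$, and the states at the cuts are again in $Q_\ell$.

The same induction and grafting therefore show that $\theta_\ell(z,d)$ is the least set $Y_d$ closed under (R), taken with $e=d$ and $p\in Q_\ell$, after two substitutions:

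- the condition $(q,S)\in\tau(v,e)$ becomes $(q,S)\in\theta_\ell(v,d)$;
- the condition $(q,R)\in Y_a$ becomes $(q,R)\in\theta_{\ell-1}(z,a)$.

This gives (2), with $g_\ell$ computable. Apply Lemma 4, and accept when the result contains $(q_0,\emptyset)$. ∎

Formulas of one-register freeze LTL are built from True, labels and the test $\uparrow$, using Boolean connectives, next ($\mathsf X$), until ($\mathsf U$) and freeze ($\downarrow$). The test $\uparrow$ says that the current value equals the register. The formula $\downarrow\varphi$ stores the current value and evaluates $\varphi$. The *rank* of a formula is its nesting depth of $\downarrow$.

**Proposition 6.** *The language of a sentence $\psi$ of rank $r$ is accepted by a deterministic top view weak automaton with $r+1$ pebbles.*

*Proof.* If $z$ begins with an ordinary letter, let $\theta_\ell(z,d)$ be the set of subformulas of $\psi$ of rank less than $\ell$ that hold there with $d$ in the register. Put $\theta_\ell(\varepsilon,d)=\theta_\ell(\triangleright,d)=\emptyset$ and $\theta_\ell(\triangleleft v,d)=\theta_\ell(v,d)$. These definitions give (2) at the markers.

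Now let $z=(\sigma,a)v$ begin with an ordinary letter. By induction on subformulas, the four arguments in (2) determine which subformulas of rank less than $\ell$ hold at $z$:

- Labels and $\uparrow$ are decided by $\sigma$ and $[a=d]$. True and the Boolean connectives are immediate.
- $\mathsf X\varphi$ holds exactly when $\varphi\in\theta_\ell(v,d)$.
- $\varphi\,\mathsf U\,\chi$ holds exactly when $\chi$ holds, or when $\varphi$ holds and $\varphi\,\mathsf U\,\chi\in\theta_\ell(v,d)$.
- $\downarrow\varphi$ holds exactly when $\varphi\in\theta_{\ell-1}(z,a)$.

Apply Lemma 4 with $k=r+1$, and accept when the result contains $\psi$. Either convention for the empty word can be built into the finite control. ∎
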